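# Exact error exponents of regular LDPC codes at low noise on symmetric channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum-likelihood decoding of a typical regular low-density parity-check (LDPC) code with arbitrary fixed degrees 3 ≤ ℓ < k, on an arbitrary binary memoryless symmetric channel. We prove a necessary and sufficient condition for the expurgated union bound to give the true error exponent, and thus obtain the exponent explicitly throughout the low-noise regime. This regime has two phases. In the first, errors are caused by the nearest codewords. In the second, the exponent is given by a solution of the cavity equations that had been considered unphysical at finite degrees. That solution is exact if and only if a Bethe entropy, computed by a reweighted density evolution, is non-positive.

## I. Introduction

Below the decoding threshold, the error probability of a typical LDPC code is exponentially small in the block length. For random linear codes the rate of decay is known. As the noise increases, it follows an expurgated branch, a straight-line branch and a sphere-packing branch [1]. For sparse codes of fixed degrees, it has mostly been approached through bounds.

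Upper bounds on the error probability go back to Gallager [2] (see also [3]). In the other direction, the closest rigorous work is that of Barak and Burshtein [4]. They used the second moment of the weight enumerator to obtain confidence intervals for the exponent, which close in the limit of large degrees. Rathi [5] evaluated the same second moment under a hypothesis to be checked for each ensemble. The accuracy of the union bound for general codes is discussed in [6].

Statistical physics gives sharper, but non-rigorous, predictions [7–9]. Mora and Rivoire [9] proposed two transitions below the threshold $p_c$. Below a noise level $p_e$, errors come from isolated codewords. Below a second level $p_y$, atypical codes dominate the ensemble average. At finite degrees, they left the region $p<p_e$ open. On the binary erasure channel (BEC) they regarded their "energetic" solution as approximate. On the binary symmetric channel (BSC) they set aside the corresponding "type I" solution as unphysical, and computed typical exponents only at infinite connectivity.

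Here we solve this region rigorously, for all degrees and all binary memoryless symmetric (BMS) channels, including the Gaussian channel. We show that the type I solution is exact at finite degrees, and we determine precisely for which channels. The main step concerns two noise patterns constrained to have the same syndrome. We prove that, on the tree, they are independent given that syndrome. This identifies the entropy of the competing codewords without any replica symmetry assumption.

Section II gives the definitions and the result. Section III studies pairs of noise patterns, and Section IV derives the exponents. The appendices contain the calculations on the weight enumerator and explicit bounds on the entropy.

## II. Codes, channels and the low-noise phase diagram

### A. Codes and channels

Fix $3\le\ell<k$, and put $K=k-1$ and $R=1-\ell/k$. A factor graph $G$ has $N$ variables of degree $\ell$ and $N\ell/k$ checks of degree $k$. Under the law $\mathbb P$, their sockets are joined by a uniformly random matching. Logarithms are natural, $h$ is the binary entropy, and "w.h.p." means with probability tending to one as $N\to\infty$.

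Every BMS channel is equivalent to a mixture of BSCs [10]. For each bit, a number $p_i\in[0,1/2]$ is drawn from a law $\Lambda$ and revealed to the receiver, and the bit is flipped with probability $p_i$. A noise pattern $e\in\{0,1\}^N$ has probability $P(e)=\prod_iP_{p_i}(e_i)$, where $P_p(1)=p=1-P_p(0)$. The Bhattacharyya parameter is
$$B=\int 2\sqrt{p(1-p)}\,\Lambda(dp),$$
and we assume $0<B<1$.

The decoder computes the syndrome $\sigma$ and selects a most likely pattern $\hat e$ in the corresponding coset. The block error probability is
$$P_N(G)=\int\Lambda^{N}(d\mathbf p)\sum_\sigma\ \sum_{e\in\text{coset}(\sigma),\ e\ne\hat e}P(e).\tag{1}$$

### B. Weight enumerator and union bound

Let $\mathcal N(w)$ be the number of codewords of weight $w$, and define
$$Z_j(x)=\frac{(1+x)^j+(1-x)^j}{2},\qquad g(x)=1-\frac{(1-x)^K}{Z_K(x)},$$
$$\Sigma(\omega)=\frac\ell k\inf_{x>0}\big[\ln Z_k(x)-k\omega\ln x\big]-(\ell-1)h(\omega).$$
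We use the following known facts [2, 5, 11].

- One has $\mathbb E\mathcal N(w)\le e^{N\Sigma(w/N)+o(N)}$ uniformly in $w$. Equality holds when $\ell w$ is even and $w/N\to\omega\in(0,1/2]$.
- The function $\Sigma$ is maximal at $1/2$. It has a single zero $\delta_m$ in $(0,1/2)$, where it passes from negative to positive.
- For $\delta<\delta_m$, the set $\mathcal G_\delta$ of graphs with minimum distance at least $\delta N$ has probability tending to one.

The union bound $P_N(G)\le\sum_{w>0}\mathcal N(w)B^w$ and Markov's inequality then give, w.h.p.,
$$P_N(G)\le e^{-NE_{UB}+o(N)},\qquad E_{UB}=-\max_{\omega\ge\delta_m}\phi(\omega),\qquad \phi(\omega)=\Sigma(\omega)+\omega\ln B.\tag{2}$$

For $\omega\le1/2$, the minimizing $x\in(0,1]$ satisfies
$$\frac{\omega}{1-\omega}=xg(x),\qquad \Sigma'(\omega)=-\ln\frac{x}{g(x)^{\ell-1}}.\tag{3}$$
Write $x=\tanh(\xi/2)$, so that $g(x)=\tanh(K\xi/2)$. Then $\Sigma''$ has the sign of $(\ell-1)K-\sinh K\xi/\sinh\xi$. Hence $\Sigma$ is first convex and then concave, and $\phi$ has at most one local maximum in $(0,1/2)$.

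Define $B_y$ by
$$-\ln B_y=\sup_{\omega>\delta_m}\frac{\Sigma(\omega)}{\omega-\delta_m}.$$
For $B\le B_y$, the maximum in (2) is attained at $\delta_m$. For $B>B_y$, it is attained only at the local maximum $\omega_*\in(\delta_m,1/2)$. By (3), this point corresponds to the *largest* solution in $(0,1)$ of
$$x=B\,g(x)^{\ell-1}.\tag{4}$$
From now on $x$ denotes this solution, and $u=(1-x)/(1+x)$.

### C. The pair entropy

For $B>B_y$, we define laws $\mathsf P_t,\mathsf Q_t$ on $[-1,1]$, starting from $\mathsf Q_0$ uniform on $\{\pm u^{K/2}\}$.

*Variable step.* Draw independently $p\sim\Lambda$ and $\hat\theta_1,\dots,\hat\theta_{\ell-1}\sim\mathsf Q_{t-1}$. Set
$$\psi(e)=\sqrt{P_p(e)}\prod_a\big(1+(-1)^e\hat\theta_a\big),\qquad \theta=\frac{\psi(0)-\psi(1)}{\psi(0)+\psi(1)}.$$
Then $\mathsf P_t$ is the law of $\theta$ after reweighting by $(\psi(0)+\psi(1))^2$.

*Check step.* $\mathsf Q_t$ is the law of $\pm\theta_1\cdots\theta_K$, with independent $\theta_j\sim\mathsf P_t$ and a fair sign.

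These are the large-deviation cavity equations of [9] at inverse temperature $1/2$ and reweighting exponent $1$, written in terms of syndromes. By (4) and induction, $\mathsf P_t$ has second moment $u$.

Now draw independent $\theta_1,\dots,\theta_k\sim\mathsf P_t$ and a fair bit $\sigma$, and reweight by $z^2$, where $z=1+(-1)^\sigma\prod_j\theta_j$. Consider the random probability distribution
$$b(e_1,\dots,e_k)=\frac2z\,\mathbf 1\Big\{\sum_je_j=\sigma\bmod 2\Big\}\prod_j\frac{1+(-1)^{e_j}\theta_j}{2},\tag{5}$$
with first marginal $b_1$. The *pair entropy* is
$$S=\lim_{t\to\infty}\mathbb E\Big[\frac\ell kH(b)-(\ell-1)H(b_1)\Big].\tag{6}$$
The limit exists by Lemma 3 below.

### D. Main result

**Theorem.** *Let $3\le\ell<k$ and consider any BMS channel with $0<B<1$. Put $E_N=-N^{-1}\ln P_N(G)$.*

*(a) If $B\le B_y$, then $E_N\to E_{UB}=-\delta_m\ln B$ in probability.*

*(b) If $B>B_y$ and $S\le0$, then, in probability,*
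$$E_N\to E_{UB}=(\ell-1)\ln\big(1+xg(x)\big)-\frac\ell k\ln Z_k(x).\tag{7}$$

*(c) If $B>B_y$ and $S>0$, there is $\kappa>0$ such that $E_N\ge E_{UB}+\kappa$ w.h.p.*

*Statements (b) and (c) also hold for the exponent of the expurgated average $\mathbb E[P_N\mid\mathcal G_\delta]$, for every $\delta<\delta_m$ close enough to $\delta_m$.*

Equation (4) is the type I equation of [9], and (7) is its Bethe value. The two transitions are located by $B=B_y$ and $S=0$. If $\delta_m$ lies in the concave part of $\Sigma$, then $\omega_*\to\delta_m$ as $B\downarrow B_y$, as for random linear codes. Otherwise the weight that dominates (2) jumps at $B_y$.

Appendix B gives bounds on $S$ that involve the channel only through $B$:
$$\Big(2\omega_*-\frac\ell k\Big)\ln2\le S\le h\Big(\frac{1-\sqrt u}2\Big)-\frac\ell k\ln2+\Delta(u),\qquad \Delta(u)=\frac{2\ell}ku^k+\ell(1-u)u^{k-1}.\tag{8}$$
For the ensemble $(k,\ell)=(6,5)$ considered in [9], these bounds show that $E_{UB}$ is exact on every BMS channel with $B\le0.6$. On the BSC this covers all $p\le0.1$, and the interval $0.06\le p\le0.1$ lies in phase (b).

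## III. Pairs of noise patterns

### A. The planted model

Assume $B>B_y$ and write $\phi_*=\phi(\omega_*)=-E_{UB}$. Fix $\delta<\delta_m$ so close to $\delta_m$ that $\omega_*$ is the unique maximizer of $\phi$ on $[\delta,1]$.

Let $O=(G,\mathbf p,\sigma)$ denote the receiver's data. Let $dO$ be the product of $\mathbb P$, $\Lambda^N$ and counting measure on syndromes. We define a probability measure on triples $(O,e,e')$ by
$$\mathbb Q(dO,e,e')=\frac{dO}{\mathcal Z}\sqrt{P(e)P(e')}\;\mathbf 1\{e,e'\in\text{coset}(\sigma),\ |e\oplus e'|\ge\delta N\}.\tag{9}$$
Its normalization is $\mathcal Z=\sum_{w\ge\delta N}\mathbb E\mathcal N(w)B^w=e^{N\phi_*+o(N)}$. Given $G$ and the codeword $c=e\oplus e'$, the pairs $(p_i,e_i)$ are independent, with laws
$$B^{-c_i}\sqrt{P_{p_i}(e_i)P_{p_i}(e_i\oplus c_i)}\;\Lambda(dp_i).\tag{10}$$

The next statement, proved in Appendix A, lets us pass between $\mathbb Q$ and typical codes.

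**Lemma 1.** *Let $w/N\to\omega\in(\delta_m,1/2)$ with $\ell w$ even. Then $\mathcal N(w)/\mathbb E\mathcal N(w)$ has bounded second moment and converges in law to an almost surely positive limit.*

Under $\mathbb Q$, the ratio $|c|/N$ tends to $\omega_*$. Given $|c|=w$, the graph has density $\mathcal N(w)/\mathbb E\mathcal N(w)$ with respect to $\mathbb P$. Lemma 1 applies to every admissible sequence with $w/N\to\omega_*$. Therefore, for any sets of graphs $\mathcal A_N$,
$$\mathbb P(\mathcal A_N)\to0\iff\mathbb Q(\mathcal A_N)\to0.\tag{11}$$

The local limit of $\mathbb Q$ is a measure $\mu$ on the infinite $(\ell,k)$-regular tree. Under $\mu$, the word $c$ is the Markov field whose law around a check is proportional to $x^{|c_\partial|}$ on even patterns $c_\partial\in\{0,1\}^k$. Given $c$, the pairs $(p_i,e_i)$ are drawn from (10), and $e'=e\oplus c$. The subscripts $0$ and $\partial$ refer to one variable and to the neighbourhood of one check. We put $\mathcal E=-\mathbb E_\mu\ln P_{p_0}(e_0)$, which is finite.

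**Lemma 2.** *Let $f$ be a bounded measurable function of the finite-depth computation tree of a variable (or a check), decorated with the $(p_i,e_i,e_i')$. Let $\eta>0$. Outside an event of exponentially small $\mathbb Q$-probability, the empirical average of $f$ is within $\eta$ of $\mathbb E_\mu f$, and both $-N^{-1}\ln P(e)$ and $-N^{-1}\ln P(e')$ are within $\eta$ of $\mathcal E$.*

*Proof.* Relative weights bounded away from $\omega_*$ have exponentially small probability. Given $|c|=w$, the pair $(G,c)$ can be generated in three steps. Choose $c$ uniformly. Draw independent even patterns at the checks, with the parameter associated with $w/N$ by (3), conditioned on total weight $\ell w$. Then match sockets of equal value uniformly.

The conditioning event has polynomial probability, so the pattern frequencies concentrate exponentially. Given typical frequencies, a neighbourhood of fixed depth has a law close to $\mu$ in total variation. Switching two edges or resampling one $(p_i,e_i)$ changes the sum of $f$ by a bounded amount, so Azuma's inequality applies. The last claim follows from Cramér's bound, since $\ln P_p(e)$ has exponential moments near zero under (10). ∎

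### B. Decoupling on the tree

Let $O_\infty$ denote all the $p_i$ and syndrome bits $\sigma_a$ on the tree. For an edge $(i,a)$, define the data on its two sides recursively:

- $\mathsf C_0$ is empty.
- $\mathsf V_t$ consists of $p_i$ and the $\mathsf C_{t-1}$ of the other edges at $i$.
- $\mathsf C_t$ consists of $\sigma_a$ and the $\mathsf V_t$ of the other edges at $a$.

Edges are listed in the cyclic order of their sockets. Let $O_t^\circ$ consist of $p_i$ and the $\mathsf C_t$ of all edges at $i$. Let $O_t^\square$ consist of $\sigma_a$ and the $\mathsf V_t$ of all edges at $a$. These definitions also make sense on a finite graph.

**Lemma 3.** *Under $\mu$, the patterns $e_\partial$ and $e'_\partial$ are independent and identically distributed given $O_\infty$. The limit (6) exists, and*
$$S=\frac\ell kH(e_\partial\mid O_\infty)-(\ell-1)H(e_0\mid O_\infty).\tag{12}$$

*Proof.* By (3) and (4), the restriction of $\mu$ to a ball bounded by variables has the product form (9), with an extra factor $g(x)^{c_i}$ for each edge leaving the ball. The joint density of $(O_t^\square,e_\partial,e_\partial')$ is therefore proportional to
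$$\mathbf 1\Big\{\sum_j e_j=\sum_j e_j'=\sigma_a\bmod2\Big\}\prod_{j=1}^km_t^{(j)}(e_j,e_j').\tag{13}$$
The $2\times2$ matrices are obtained by belief propagation, starting from $\hat m_0(e,e')=g(x)^{e\oplus e'}$. The matrix $m_t$, a function of $\mathsf V_t$, is the entrywise product of $\sqrt{P_p(e)P_p(e')}$ and $\ell-1$ matrices $\hat m_{t-1}$. The matrix $\hat m_t$, a function of $\mathsf C_t$, is the convolution over $\mathbb Z_2^2$ of $K$ matrices $m_t$, shifted by $(\sigma,\sigma)$.

Both operations are multilinear and send matrices $\psi\psi^{T}$ to matrices of that form. So all messages are positive semidefinite. We show that they approach rank one.

Let $\int$ denote integration over the data, using $\Lambda$ for each $p_i$ and counting measure for each $\sigma_a$. Normalize so that $\int\operatorname{tr}m_t=\int\operatorname{tr}\hat m_t=1$. By (4), $\int 2m_t(0,1)=x$ for every $t$. Define
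$$y_t=\int2\sqrt{m_t(0,0)m_t(1,1)}\in[x,1],$$
and define $\hat y_t$ likewise from $\hat m_t$. Both diagonal entries of $\hat m_t$ have integral $1/2$, so the variable step gives
$$y_{t+1}=B\,\hat y_t^{\,\ell-1}.$$

For the check step, let $m=a*a'$ with $a,a'$ positive semidefinite. Then
$$m_{00}-m_{11}=(a_{00}-a_{11})(a'_{00}-a'_{11}).$$
Since $a_{01}\le\sqrt{a_{00}a_{11}}$, and likewise for $a'$, we also have
$$\sqrt{m_{00}}\le\sqrt{a_{00}a'_{00}}+\sqrt{a_{11}a'_{11}},\qquad \sqrt{m_{11}}\le\sqrt{a_{00}a'_{11}}+\sqrt{a_{11}a'_{00}}.$$
Dividing the identity by the sum of these two bounds shows that $(\sqrt{m_{00}}-\sqrt{m_{11}})^2$ is supermultiplicative under convolution. This is a matrix version of the extremal property of the BEC for Bhattacharyya parameters [10].

For each $\sigma$, the convolution of $K$ normalized inputs has integrated trace $Z_K(x)$. Using $y_t\ge x$, we get
$$1-\hat y_t\ge\frac{(1-y_t)^K}{Z_K(x)}\ge\frac{(1-y_t)^K}{Z_K(y_t)}=1-g(y_t).$$
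Thus $x\le y_{t+1}\le Bg(y_t)^{\ell-1}$. The map on the right is increasing, and $x$ is its largest fixed point. Hence $y_t\to x$.

Now replace the off-diagonal entries of each matrix in (13) by the geometric mean of its diagonal entries. This changes the joint law by $O(y_t-x)$ in total variation. It also makes $e_\partial$ and $e'_\partial$ conditionally independent given $O_t^\square$. Letting $t\to\infty$ proves the first claim, the two conditional laws being equal by symmetry.

Finally, $\hat m_0$ is proportional to the sum of the two matrices $\psi\psi^T$ with $\psi=(1\pm u^{K/2},1\mp u^{K/2})$. Treat the choice of sign on each boundary edge as an additional random variable. Given these signs and $O_t^\square$, all messages have rank one and follow the recursion of Sec. II C. The patterns $e_\partial,e'_\partial$ are then independent samples from (5).

For each pattern $f$, the variance of $b(f)$ given $O_t^\square$ is thus the conditional covariance of $\mathbf 1\{e_\partial=f\}$ and $\mathbf 1\{e'_\partial=f\}$. Its mean tends to zero. By martingale convergence, $b$ converges in law to $\mu(e_\partial=\cdot\mid O_\infty)$, which gives (12). ∎

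### C. Counting labelled graphs

We shall use the first-moment count behind Bowen's $f$-invariant [12] and the entropy inequalities of [13]. Give each node a label from a fixed finite set. Suppose that a label determines a colour for each socket of the node, and that matched sockets must have equal colours.

Prescribe the empirical laws of variable labels, check labels and edge colours, with entropies $H_\circ,H_\square,H_-$. Counting the labellings and then the colour-preserving matchings shows that the number of labelled graphs is at most
$$(\ell N)!\,\exp\Big\{N\Big[H_\circ+\frac\ell kH_\square-\ell H_-\Big]+O(\ln N)\Big\}.\tag{14}$$

## IV. Error exponents

### A. The nearest-codeword phase

Let $\omega\in(\delta_m,1/2)$. By Lemma 1, w.h.p. there is a codeword $c$ of weight $\omega N+O(1)$. At most one of $e$ and $e\oplus c$ is decoded correctly, so
$$P_N(G)\ge\frac12\int\Lambda^N(d\mathbf p)\sum_e\min\{P(e),P(e\oplus c)\}=\frac12B^{|c|}\,\mathbb E\exp\Big(-\frac12\Big|\ln\frac{P(e)}{P(e\oplus c)}\Big|\Big),$$
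where the expectation is under (10). The logarithm is a sum of independent, identically distributed, centred variables, so it is $o(N)$ in probability. Hence $P_N(G)\ge B^{\omega N}e^{-o(N)}$. Letting $\omega\downarrow\delta_m$ and using (2) proves (a).

### B. Non-positive entropy: the union bound is exact

By Lemma 2, we can choose $\eta_N\to0$ so that, with $\mathbb Q$-probability tending to one, both $e$ and $e'$ belong to
$$T(O)=\{f\in\text{coset}(\sigma):|\ln P(f)+N\mathcal E|\le\eta_NN\}.\tag{15}$$
Put $L=|T(O)|$. The union bound counts $L(L-1)$ pairs in this set, while at least $L-1$ of its elements are decoded wrongly. So the loss in the union bound is controlled by $L$.

**Lemma 4.** *For every $\varepsilon>\max(S,0)$, one has $\mathbb Q(L\ge e^{\varepsilon N})\to0$.*

*Proof.* Suppose not. By (11), along a subsequence the event
$$\{G\in\mathcal G_\delta,\ e,e'\in T(O),\ L\ge e^{\varepsilon N}\}$$
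has probability bounded below. Draw $O$ from $\mathbb Q$ conditioned on this event. Then draw $e^1,\dots,e^r$ independently and uniformly from $T(O)$, with $r$ fixed. (Measuring the size of a state through many samples is an idea also used in [14].)

We have $e^1\neq e^2$ w.h.p., and then the two are at distance at least $\delta N$. On this event the law of $(O,e^1,e^2)$ is at most $e^{o(N)}\mathbb Q$, because $P$ is constant on $T(O)$ up to a factor $e^{2\eta_NN}$. By Lemma 2, the local statistics of $(O,e^1,e^2)$ still converge to $\mu$.

Label variable $i$ by the column $(e^1_i,\dots,e^r_i)$, and each check by its $k$ columns. Then $H_-=H_\circ$. The density of $G$ with respect to $\mathbb P$ is at most $e^{CN}$, with $C$ independent of $r$. Hence
$$H(G,e^1,\dots,e^r)\ge\ln(\ell N)!-CN+r\varepsilon N.$$
There are polynomially many empirical laws, so (14) yields
$$r\varepsilon-C\le\frac\ell k\,\mathbb EH_\square-(\ell-1)\,\mathbb EH_\circ+o(1).\tag{16}$$

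*The check term.* Let $Y$ be a function of $O_t^\square$ with finitely many values. Concavity and subadditivity of entropy, applied at a uniformly chosen check, give
$$\mathbb EH_\square\le H_\mu(Y)+rH_\mu(e_\partial\mid Y)+o(1).\tag{17}$$

*The variable term.* Let $\beta_i$ be the function $\mu(e_0=1\mid O_t^\circ)$ evaluated at variable $i$, and put $v^a_i=e^a_i-\beta_i$. In probability,
$$\frac{v^1\cdot v^2}N\to\gamma_t=\mathbb E_\mu(e_0-\beta_0)(e_0'-\beta_0),$$
and $\gamma_t\to0$ as $t\to\infty$ by Lemma 3.

Let $\Gamma=\mathbb E[v^1(v^1)^T\mid O]$. Its squared Frobenius norm is $\mathbb E[(v^1\cdot v^2)^2\mid O]$. So for any $\zeta\in[-1,1]^N$ that is independent of $e^a$ given $O$,
$$\mathbb E\Big(\frac{\zeta\cdot v^a}N\Big)^2\le\frac{\mathbb E\|\Gamma\|_F}N\le|\gamma_t|+o(1).$$
In each moment $N^{-1}\sum_i\prod_{a\in I}e_i^a$, with $I\subseteq\{1,\dots,r\}$, we may therefore replace the factors by $\beta_i$ one at a time. The total $L^2$ error is at most $r|\gamma_t|^{1/2}+o(1)$.

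Since $t$ is arbitrary, the moment converges in probability to $\mathbb E_\mu\beta^{|I|}$, where $\beta=\mu(e_0=1\mid O_\infty)$. The empirical law of the columns thus converges to the mixture $\mathbb E_\mu[\mathrm{Bernoulli}(\beta)^{\otimes r}]$. Hence
$$\mathbb EH_\circ\ge rH_\mu(e_0\mid O_\infty)-o(1).\tag{18}$$

Insert (17) and (18) in (16), and let $N\to\infty$. Divide by $r$ and let $r\to\infty$. Finally, let $Y$ increase to $O_\infty$. By (12) we obtain $\varepsilon\le S$, a contradiction. ∎

Now assume $S\le0$ and fix $\varepsilon>0$. Comparing (1) with (9), coset by coset, gives
$$P_N(G)\ge e^{-(\varepsilon+2\eta_N)N}\,\mathcal Z\,\frac{d\mathbb Q}{d\mathbb P}(G)\;\mathbb Q\big(e,e'\in T(O),\ L\le e^{\varepsilon N}\mid G\big).$$
By Lemma 4, the last factor exceeds $1/2$ with $\mathbb Q$-probability tending to one. The density exceeds $1/N$ with $\mathbb Q$-probability at least $1-1/N$. By (11), both bounds hold w.h.p. under $\mathbb P$.

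Therefore $P_N(G)\ge e^{N(\phi_*-\varepsilon)-o(N)}$ w.h.p. Together with (2) and $\mathbb E[P_N\mathbf 1_{\mathcal G_\delta}]\le\mathcal Z$, this proves (b) for both exponents.

### C. Positive entropy: the union bound is not exact

Assume $S>0$. We show that the pairs counted by $\mathcal Z$ are crowded into few cosets.

Partition $[0,1/2]$ into finitely many cells, ignoring those of zero $\Lambda$-measure. A bar indicates that each $p_i$ is replaced by its cell. With all entropies taken under $\mu$, define
$$\mathcal F=H(\bar O_t^\circ)+\frac\ell kH(\bar O_t^\square)-\ell H(\bar{\mathsf V}_t,\bar{\mathsf C}_t)+\mathbb E_\mu\ln\Lambda(\bar p_0).$$
The field $X=(e,e')$ is Markov on the tree, and $\sigma_a$ is a function of $X_\partial$. Therefore
$$\begin{aligned}
H(\bar O_t^\circ)&=H(X_0)+H(\bar p_0|X_0)+\ell H(\bar{\mathsf C}_t|X_0)-H(X_0|\bar O_t^\circ),\\
H(\bar O_t^\square)&=H(X_\partial)+kH(\bar{\mathsf V}_t|X_0)-H(X_\partial|\bar O_t^\square),\\
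H(\bar{\mathsf V}_t,\bar{\mathsf C}_t)&=H(X_0)+H(\bar{\mathsf V}_t|X_0)+H(\bar{\mathsf C}_t|X_0)-H(X_0|\bar O_t^\square).
\end{aligned}$$
The conditional entropies of $\bar{\mathsf V}_t$ and $\bar{\mathsf C}_t$ cancel in $\mathcal F$. Let $t\to\infty$ and refine the partition. The remaining terms fall into three groups.

- The last terms of the three lines contribute $-2S$ in the limit, by Lemma 3.
- The first terms contribute $\frac\ell kH(X_\partial)-(\ell-1)H(X_0)=\Sigma(\omega_*)+H(e_0|c_0)$.
- The sum $H(\bar p_0|X_0)+\mathbb E_\mu\ln\Lambda(\bar p_0)$ tends to $-D$, where $D$ is the mean relative entropy of the law of $p_0$ given $X_0$ with respect to $\Lambda$.

Taking the mean logarithm of the density in (10) gives $H(e_0|c_0)-D=\mathcal E+\omega_*\ln B$. Thus
$$\mathcal F\to\phi_*+\mathcal E-2S.$$

Fix $t$ and a partition for which $\mathcal F<\phi_*+\mathcal E-S$. Label the nodes of a finite graph by $\bar O_t^\circ$ and $\bar O_t^\square$, and colour its edges by $(\bar{\mathsf V}_t,\bar{\mathsf C}_t)$. Let $\mathcal O$ be the set of $O$ for which the three empirical laws are within $\eta$ of their values under $\mu$. For small $\eta$ and large $N$, (14) gives
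$$\int_{\mathcal O}dO\le e^{N(\phi_*+\mathcal E-S)}.\tag{19}$$

Define $T(O)$ and $L$ as in (15), with this fixed $\eta$. For $G\in\mathcal G_\delta$, every pattern $e$ in (1) satisfies $|e\oplus\hat e|\ge\delta N$ and $P(e)\le\sqrt{P(e)P(\hat e)}$. Consider first the terms for which $O\notin\mathcal O$, or $e\notin T(O)$, or $\hat e\notin T(O)$. By Lemma 2, they contribute at most $\mathcal Ze^{-\kappa'N}$ to $\mathbb E[P_N\mathbf 1_{\mathcal G_\delta}]$, for some $\kappa'>0$.

All other terms have $L\ge2$, so $L^2\le2L(L-1)$. Moreover, (9) gives $\int_{\mathcal G_\delta}L(L-1)\,dO\le\mathcal Ze^{N(\mathcal E+\eta)}$. By the Cauchy–Schwarz inequality and (19), these terms contribute at most
$$e^{-N(\mathcal E-\eta)}\Big(\int_{\mathcal O}dO\Big)^{1/2}\Big(2\mathcal Ze^{N(\mathcal E+\eta)}\Big)^{1/2}\le e^{N(\phi_*-S/2+3\eta/2)+o(N)}.$$
Taking $\eta<S/3$ proves (c) for the expurgated average. Markov's inequality gives it for typical codes. This completes the proof of the theorem.

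## V. Conclusion

For every regular LDPC ensemble with $3\le\ell<k$ and every symmetric channel, we have determined exactly when the union bound gives the typical error exponent. In that region the exponent depends on the channel only through its Bhattacharyya parameter. It follows either the nearest-codeword branch or the type I branch of [9]. The latter is valid precisely when the pair entropy $S$ is non-positive.

When $B>B_y$ and $S>0$, we prove that the exponent is strictly larger than the union bound, but we do not compute it. Nor do we prove that $S$ changes sign only once along a family of channels. Treating the region between $p_e$ and $p_c$ by the present method would require a version of Lemma 3 for reweighting exponents between zero and one.

## Appendix A: Typical weight enumerator

We prove Lemma 1. The second-moment expansion is that of [4, 5]. We locate its dominant term for all degrees, and then apply small subgraph conditioning. Here $n=\ell-1$, so that $2\le n<K$. Other symbols introduced in this appendix are local to it.

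### 1. The overlap function

Two words of relative weight $\omega$ and overlap $t$ have joint type $\pi=(1-2\omega+t,\ \omega-t,\ \omega-t,\ t)$. Up to polynomial factors, their contribution to $\mathbb E\mathcal N(w)^2$ is at most $e^{NF(t)}$, where
$$F(t)=\frac\ell kH_k(\pi)-nH(\pi).$$
Here $H_k(\pi)$ is the largest entropy of a pair of even patterns of length $k$ with single-site law $\pi$. The function $F$ is continuous on the interval $[t_-,\omega]$ of feasible overlaps and smooth inside it. Moreover,
$$F(\omega^2)=2\Sigma(\omega)>\Sigma(\omega)=F(\omega).$$
We claim that $\omega^2$ is its unique maximizer.

For interior $t$, the optimal pair of patterns has a law $m^{\otimes k}$ conditioned on both parities. Here $m$ is a positive symmetric law on $\{0,1\}^2$, with Fourier coefficients $(1,u,u,v)$. Positivity means $|v|<1$ and $2|u|<1+v$. We have $\pi\propto m\hat m$, where $\hat m$ has coefficients $(1,u^K,u^K,v^K)$. The Fourier coefficients of $\pi$ are therefore
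$$M=1-2\omega=\frac{u(1+v^K)+u^K(1+v)}{1+2u^k+v^k},\qquad Q=\frac{v+v^K+2u^k}{1+2u^k+v^k}.$$
Since $M>0$, we have $u>0$. This is immediate for odd $K$. For even $K$ it follows from $|u|^{K-1}(1+v)\le2\big(\frac{1+v}2\big)^K\le1+v^K$.

Let $J=\ln(m_{00}m_{11}/m_{01}^2)$, and define $\hat J$ likewise from $\hat m$. Then $dH_k/dt=-kJ$ and $dH/dt=-(J+\hat J)$, so
$$F'(t)=n\hat J-J.$$
The covariance matrix of the site counts is nondegenerate, so $dJ/dt>0$. Also $J=0$ at $t=\omega^2$.

When $v>0$, write $v=e^{-2\xi}$ and $u=qe^{-\xi}$. We use the abbreviations
$$r=q^2,\quad y=1-r^K,\quad s_j=\sinh j\xi,\quad c_j=\cosh j\xi,\quad s=s_K,\quad c=c_K,$$
and $[j]_r=1+r+\dots+r^{j-1}$. Then
$$M=\frac{qc+q^Kc_1}{c_k+q^k},\qquad E:=e^J-1=\frac{1-r}{s_1^2},\qquad \hat E:=e^{\hat J}-1=\frac y{s^2}.\tag{A1}$$

### 2. Overlaps above $\omega^2$

Here $J>0$, so $v>u^2$ and $q=e^{-\eta}$ with $\eta>0$. We show that every critical point is a strict local minimum. It follows that $F<2\Sigma(\omega)$ on $(\omega^2,\omega]$.

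*The slope of the constraint.* Differentiating (A1) at fixed $M$ gives $-d\xi/d\eta=\varrho=U/V$, where
$$\begin{aligned}
U&=q(ss_k+yc_1)+Kq^K\big(s_1s_k+(1-r)c\big),\\
V&=q(sc_k+Ks_1+ys_1)+q^K\big(Ks_1c_k+s+K(1-r)s\big).
\end{aligned}$$
We first prove that
$$\varrho\ge\varrho_0:=\frac{sy}{cy+d},\qquad d=c-1.\tag{A2}$$
Note that $\varrho_0\le s/c<1$. Since $s\ge Ks_1$, we have $qKs_1+q^Ks\le qs+Kq^Ks_1$, and also $\nu:=(1-r)/s_1\ge y/s$. Thus
$$U=qsU_1+Kq^Ks_1U_2,\qquad V\le qsV_1+Kq^Ks_1V_2,$$
where
$$\begin{aligned}
U_1&=c_1(s+y/s)+cs_1,& V_1&=c_k+1+ys_1/s\le c_1(c+1)+s_1c^2/s,\\
U_2&=s_k+\nu c,& V_2&=c_k+1+\nu s.
\end{aligned}$$
The inequality $U_1\ge\varrho_0V_1$ follows from $\varrho_0\le s/c$ and
$$(s^2+y)(cy+d)-s^2y(c+1)=(c+1)d^2-cdy+cy^2\ge0.$$
Since $s_k-s\ge c_k-c$ and $\nu\ge y/s$, we have $U_2-\varrho_0V_2\ge s+cy/s-\varrho_0(c+1+y)$. This is non-negative because
$$(s^2+cy)(cy+d)-s^2y(c+1+y)=(c+1)d^2-dy+y^2\ge0.$$
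This proves (A2).

*The second derivative.* Along the constraint, $J$ and $t$ increase with $\eta$. At a critical point we have $J=n\hat J$. Put $z=e^{\hat J}$. Then $F''$ has the sign of
$$\Theta=\frac{1+\epsilon}2\frac{d\ln\hat E}{d\eta}-\frac12\frac{d\ln E}{d\eta},\qquad 1+\epsilon=\frac{nz^{n-1}}{[n]_z}.$$
By (A1), with $\alpha=\varrho c/s$,
$$\Theta=\epsilon K\Big(\frac{1-y}y+\alpha\Big)-\bar\jmath+\alpha\Big(K-\frac{\tanh K\xi}{\tanh\xi}\Big),\qquad \bar\jmath=\frac{\sum_{j<K}jr^j}{[K]_r}\le\frac{K-1}2.$$

For the first term, convexity gives $[n]_z\le n(1+z^{n-1})/2$. Also $[n]_z=E/\hat E\ge K^2/[K]_r$. Hence $\epsilon\ge1-n/[n]_z>1-[K]_r/K$, and so
$$\epsilon K>K-[K]_r=y(K-1-\bar\jmath)\ge y\,\frac{K-1}2.$$

For the last term, we use
$$K-\frac{\tanh K\xi}{\tanh\xi}\ge\sum_{j=1}^{K-1}\tanh^2j\xi\ge\frac{K-1}2\Big(1-\frac1c\Big).$$
The first inequality follows by summing $\tanh(j+1)\xi-\tanh j\xi\le\tanh\xi/c_j^2$. For the second, pair $a=\tanh j\xi$ with $a'=\tanh(K-j)\xi$, and put $\tau=a^2+a'^2$. If $\tau<1$, then
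$$\frac1c=\frac{\sqrt{(1-a^2)(1-a'^2)}}{1+aa'}\ge\frac{\sqrt{1-\tau}}{1+\tau/2}\ge1-\tau.$$
So $\tau\ge1-1/c$ in all cases.

Combining these bounds,
$$\Theta>\frac{K-1}2\Big[\alpha\Big(y+1-\frac1c\Big)-y\Big]\ge0,$$
where the last step is (A2).

### 3. Overlaps below $\omega^2$

Here $J<0$. Suppose first that $v>0$. Then $\hat E=\vartheta E$ with $\vartheta=[K]_rs_1^2/s^2$. Positivity of $m$ gives $r<c_1^2$, and the binomial expansion gives $s\ge Kc_1^{K-1}s_1$. So $0<\vartheta\le1/K$. By concavity of the logarithm, $\hat J\ge\vartheta J\ge J/K$, and therefore $F'>0$.

Suppose next that $v=-a\le0$, so that $u<1/2$. Write
$$J=4\operatorname{artanh}v+\ln(1-\zeta^2),\qquad \hat J=4\operatorname{artanh}(v^K)+\ln(1-\hat\zeta^2),$$
with $\zeta=2u/(1+v)$ and $\hat\zeta=2u^K/(1+v^K)\le2^{1-K}\zeta$. Since $n4^{1-K}<1$, the logarithms contribute positively to $n\hat J-J$. Also $\operatorname{artanh}(a^K)\le a^{K-1}\operatorname{artanh}a$. Thus $F'>0$, except possibly when $k$ is even and
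$$a>a_0=j^{-1/j}>1/2,\qquad j=k-2.$$

In this remaining case we bound $F$ directly. We have $2u^k\le(1-a)a^K$, which gives $Q\le-a$. Since $\pi_{11}\ge0$, it follows that $M\le(1-a_0)/2$. The last site of a check is determined by the others, so $H_k(\pi)\le KH(\pi)$. Hence
$$F\le RH(\pi)\le R\big(2\ln2-a_0^2/2\big).$$
On the other hand, $Z_k(x)\ge(1+x)^k/2$ for $x\le1$ gives
$$\Sigma(\omega)\ge h(\omega)-\frac\ell k\ln2\ge(R-M^2)\ln2.$$
Since $R\ge1/k$, we obtain $F<2\Sigma(\omega)$ with a fixed margin, provided that
$$(j+2)(j^{1/j}-1)^2\ln2<1.$$
For $j=2$ the left side is below $0.48$. For $j\ge4$, use $j^{1/j}-1\le1.21\,(\ln j)/j$ and $(\ln j)^2/j\le4/e^2$; the left side is then below $0.83$.

So at each point of $(t_-,\omega^2)$, either $F'>0$ or $F$ is below $2\Sigma(\omega)$ by a fixed margin. If $F$ reached $2\Sigma(\omega)$ at some $t<\omega^2$, it would increase strictly from there up to $\omega^2$, which is impossible. The claim is proved.

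### 4. Conditioning on short cycles

Let $\lambda$ be the correlation coefficient of two sites of one even pattern at relative weight $\omega$. A direct calculation gives $\lambda=s_1/s_K\in(0,1/K]$, evaluated at $t=\omega^2$. Put $\varsigma=\omega(1-\omega)$.

At $t=\omega^2$, consider the two centred weights of the patterns and the sum of products of their centred entries. These three variables are uncorrelated, and the last has variance $k\varsigma^2(1+K\lambda^2)$. Consequently,
$$F''(\omega^2)=-\frac{1-nK\lambda^2}{\varsigma^2(1+K\lambda^2)}<0.$$
Apply Stirling's formula and the local limit theorem, with lattice indices $4$ for pairs and $2$ for single words. An overlap $t=\omega^2+o(1)$ then contributes
$$(1+o(1))\,\frac{e^{N[F(t)-2\Sigma(\omega)]}}{\sqrt{2\pi N\varsigma^2(1+K\lambda^2)}}$$
to the normalized second moment, with $\omega$ read as $w/N$. The other overlaps are negligible by the claim. Summing over integer $Nt$ gives
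$$\frac{\mathbb E\mathcal N(w)^2}{(\mathbb E\mathcal N(w))^2}\to(1-nK\lambda^2)^{-1/2}.\tag{A3}$$

We now use Janson's form [15, Theorem 1] of the method of Robinson and Wormald. Suppose that counts $Y_j$ converge jointly to independent Poisson variables with means $\chi_j$. Suppose that, after biasing by $W\ge0$, their joint factorial moments converge to those of independent Poisson variables with means $\chi_j(1+\delta_j)$, where $\delta_j>-1$. Suppose finally that $\mathbb EW^2/(\mathbb EW)^2\to\exp\sum_j\chi_j\delta_j^2<\infty$. Then $W/\mathbb EW$ converges in law to an almost surely positive limit.

Take $W=\mathcal N(w)$, and let $Y_j$ count the cycles through $j\ge1$ checks. Under $\mathbb P$ these have the standard Poisson limits, with $\chi_j=(nK)^j/(2j)$.

The biased graph is generated as in the proof of Lemma 2. Let $\mu_1$ and $\mu_2$ be the one-site and two-site laws of a check pattern. A cycle carrying the bits $b_1,\dots,b_j$ has asymptotically $N\ell n\mu_1(b_i)$ choices for its $i$th variable and sockets. It has $N\ell K\mu_2(b_i,b_{i+1})$ choices for its $i$th check and sockets. An edge carrying the bit $b$ is present with probability asymptotic to $1/(N\ell\mu_1(b))$. The limiting mean is therefore
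$$\chi_j\sum_{b_1,\dots,b_j}\prod_i\frac{\mu_2(b_i,b_{i+1})}{\mu_1(b_i)}=\chi_j(1+\lambda^j).$$
Disjoint cycles factorize in the same count. Unions of overlapping cycles have more edges than vertices and contribute $O(1/N)$. Hence $\delta_j=\lambda^j$, and $\exp\sum_j\chi_j\delta_j^2$ equals the limit in (A3). This proves Lemma 1.

## Appendix B: Bounds on the pair entropy

### 1. Proof of (8)

Let $\pi_1$ be the law $(1\pm\theta_1)/2$ on one bit. Taking the logarithm of (5), the expectation in (6) becomes
$$\mathbb EH(b_1)-\frac\ell k\ln2+\frac\ell k\,\mathbb E\ln z+\ell\,\mathbb ED(b_1\|\pi_1).\tag{B1}$$
Before reweighting, the first three moments of $z$ are $1$, $1+u^k$ and $1+3u^k$. Jensen's inequality, applied to $1/z$ and to $z$, gives
$$0\le\mathbb E\ln z\le\ln\frac{1+3u^k}{1+u^k}\le2u^k.$$
Relative entropy is bounded by the $\chi^2$ divergence, which here equals $(1-\theta_1^2)\theta_2^2\cdots\theta_k^2/z^2$. Hence $\mathbb ED(b_1\|\pi_1)\le(1-u)u^{k-1}$. So the last two terms of (B1) add up to a number between $0$ and $\Delta(u)$.

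Finally, $\mathbb E[4b_1(0)b_1(1)]=2\omega_*\le1-u$. The entropy $h(\beta)$ is an increasing concave function of $4\beta(1-\beta)$, with values $0$ and $\ln2$ at the endpoints. Therefore
$$2\omega_*\ln2\le\mathbb EH(b_1)\le h\Big(\frac{1-\sqrt u}2\Big),$$
and (8) follows.

### 2. An example

Take $(k,\ell)=(6,5)$, and parametrize $\omega$ by $u$ through (3). At $u=0.5$, one has $\Sigma\approx-0.014$, and this point lies in the concave part of $\Sigma$. At $u=0.4$, one has $\Sigma>0$ and $x/g(x)^4<0.47$. Hence $B_y<0.47$. For $B_y<B\le0.6$, it follows that $0.25\le u\le0.5$.

In the upper bound (8), the entropy term decreases with $u$ on this range, while $\Delta$ increases. Substituting the endpoints gives the following upper bounds.

| Range of $u$ | $h\big((1-\sqrt u)/2\big)$ | $\Delta(u)$ |
|---|---|---|
| $[0.25,0.30]$ | $0.563$ | $0.010$ |
| $[0.30,0.40]$ | $0.535$ | $0.038$ |
| $[0.40,0.45]$ | $0.478$ | $0.065$ |
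| $[0.45,0.50]$ | $0.448$ | $0.105$ |

In each row the sum is below $\frac56\ln2>0.577$. So $S<0$ whenever $B_y<B\le0.6$.

### 3. Limit of random codes

Let $k,\ell\to\infty$ at fixed rate on a fixed BSC. Then $x\to B$ and $\ell u^K\to0$, so the check messages and $\Delta(u)$ become negligible. By (B1),
$$S\to h\Big(\frac{\sqrt p}{\sqrt p+\sqrt{1-p}}\Big)-(1-R)\ln2,$$
and (7) tends to $(1-R)\ln2-\ln(1+B)$. We recover the critical noise and the straight-line exponent of random linear codes [1].

## References

[1] A. Barg and G. D. Forney, Random codes: minimum distances and error exponents, *IEEE Trans. Inf. Theory* 48, 2568 (2002).

[2] R. G. Gallager, *Low-Density Parity-Check Codes*, MIT Press (1963).

[3] G. Miller and D. Burshtein, Bounds on the maximum-likelihood decoding error probability of low-density parity-check codes, *IEEE Trans. Inf. Theory* 47, 2696 (2001).

[4] O. Barak and D. Burshtein, Lower bounds on the error rate of LDPC code ensembles, *IEEE Trans. Inf. Theory* 53, 4225 (2007).

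[5] V. Rathi, On the asymptotic weight and stopping set distribution of regular LDPC ensembles, *IEEE Trans. Inf. Theory* 52, 4212 (2006).

[6] A. Barg, On the asymptotic accuracy of the union bound, arXiv:cs/0412111.

[7] Y. Kabashima, N. Sazuka, K. Nakamura and D. Saad, Tighter decoding reliability bound for Gallager's error-correcting code, arXiv:cond-mat/0010173.

[8] N. S. Skantzos, J. van Mourik, D. Saad and Y. Kabashima, Average and reliability error exponents in low-density parity-check codes, *J. Phys. A* 36, 11131 (2003).

[9] T. Mora and O. Rivoire, Statistical mechanics of error exponents for error-correcting codes, *Phys. Rev. E* 74, 056110 (2006); arXiv:cond-mat/0606696.

[10] T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press (2008).

[11] S. Yang, T. Honold, Y. Chen, Z. Zhang and P. Qiu, Weight distributions of regular low-density parity-check codes over finite fields, arXiv:1010.2030.

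[12] L. Bowen, The ergodic theory of free group actions: entropy and the f-invariant, *Groups Geom. Dyn.* 4, 419 (2010).

[13] Á. Backhausz and B. Szegedy, On large-girth regular graphs and random processes on trees, *Random Struct. Algorithms* 53, 389 (2018).

[14] E. Subag, Free energy landscapes in spherical spin glasses, arXiv:1804.10576.

[15] S. Janson, Random regular graphs: asymptotic distributions and contiguity, *Combin. Probab. Comput.* 4, 369 (1995).
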